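\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\allowdisplaybreaks

\title{Rank two false theta functions and a three by three determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kaszian, Milas, and Zwegers realized a family of false theta functions of type $A_2$ as Fourier coefficients of one meromorphic Jacobi form. We give a short proof of their theorem. It uses a single residue and two column operations on a $3\times3$ determinant, and it needs no false theta expansion of either side.
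\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Fourier coefficients of a meromorphic Jacobi form of negative index in one elliptic variable can be written in terms of partial theta functions \cite{BCR,BRZ}. In several variables, natural examples of negative index are the characters of affine Lie algebras at boundary admissible levels, which Kac and Wakimoto \cite{KW} expressed as theta quotients. For $\widehat{\mathfrak{sl}}_3$ at level $-\frac32$, the vacuum character is an eta quotient times
\[
f(\bs z;\tau):=\frac{\vartheta(z_1;2\tau)\vartheta(z_2;2\tau)\vartheta(z_1+z_2;2\tau)}{\vartheta(z_1;\tau)\vartheta(z_2;\tau)\vartheta(z_1+z_2;\tau)}.
\]
The functions $\vartheta$ and $\eta$ are recalled in Section~\ref{sec:theta}. We write vectors in bold, and put $q^\alpha:=e^{2\pi i\alpha\tau}$ and $\zeta_j:=e^{2\pi iz_j}$, with $\tau$ in the upper half-plane $\HH$.

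A second series comes from logarithmic $W$-algebras \cite{BM,FT}. For $\bs n\in\Z^2$, let
\[
P_{\bs n}:=\zeta_1^{n_1}\zeta_2^{n_2}-\zeta_1^{n_2-n_1}\zeta_2^{n_2}-\zeta_1^{n_1}\zeta_2^{n_1-n_2}
+\zeta_1^{-n_2}\zeta_2^{n_1-n_2}+\zeta_1^{n_2-n_1}\zeta_2^{-n_1}-\zeta_1^{-n_2}\zeta_2^{-n_1},
\]
so that $P_{(1,1)}=\zeta_1\zeta_2(1-\zeta_1^{-1})(1-\zeta_2^{-1})(1-\zeta_1^{-1}\zeta_2^{-1})$ is the Weyl denominator of type $A_2$. With $Q(\bs n):=n_1^2+n_2^2-n_1n_2$, set
\begin{equation}\label{eq:F}
F(\zeta_1,\zeta_2;q):=\sum_{\bs n\in\Z^2}q^{2Q\left(\bs n-\left(\frac12,\frac12\right)\right)}\frac{P_{\bs n}}{P_{(1,1)}}.
\end{equation}
This is the function $F$ of \cite{BKMZ} for $p=2$. By Weyl's character formula, $P_{\bs n}/P_{(1,1)}$ is either zero or, up to sign, an irreducible character of $\mathfrak{sl}_3$. It is thus a Laurent polynomial whose degree grows at most linearly and whose coefficients grow at most polynomially in $\bs n$. Hence $F$ is holomorphic on $(\C^\times)^2$. Its Fourier coefficients are the rank two false theta functions of the title.

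The purpose of this note is to simplify the proof of the main result of Bringmann, Kaszian, Milas, and Zwegers \cite[Theorem 1.1]{BKMZ}. Its explicit form is Theorem~\ref{thm:explicit} below, and the normalization of the index is discussed in Section~\ref{sec:theta}.

\begin{theorem}\label{thm:main}
The function
\[
\phi(\bs z;\tau):=\frac{\eta(\tau)^5}{\eta(2\tau)}f(\bs z;\tau)
\]
is a meromorphic Jacobi form for $\Gamma_0(2)$ of weight two and matrix index $-\frac12\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. Every Fourier coefficient of $F$ equals a Fourier coefficient of $\phi$ times an explicit power of $q$.
\end{theorem}

The proof in \cite{BKMZ} evaluates both sides. The coefficients of $F$ are expanded with Kostant's partition function and reduced to three sums over cones. Those of $\phi$ are found from the Jordan--Kronecker identity and the partial fraction expansion of $1/\vartheta$. The resulting double sums are then matched by splitting cones and changing variables. Later, Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN} found rank two false theta functions among the coefficients of a family of theta quotients containing $f$. The vertex algebraic counterpart of the theorem is the realization of the parafermion algebra of $\mathfrak{sl}_3$ at level $-\frac32$ as a logarithmic $W$-algebra \cite{Ad}, which is developed further in \cite{AMW,CRR}.

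We multiply by the Weyl denominator instead of dividing by it. For $F$, this leaves the numerator of \eqref{eq:F}. For the coefficients of $\phi$, it produces a sum of $3\times3$ determinants, which a two-term recurrence evaluates at once. The partition function, the two expansion formulas, and all sums over cones disappear. The identity between the coefficients then rests only on the product form of $\vartheta$ and the residue theorem.

The individual tools are known. The recurrence is the one satisfied by the classical partial theta coefficients of $1/\vartheta$ (see \cite[Lemma 1]{An}), and we derive it by a contour shift as in the proof of \cite[Theorem 1.4]{BRZ}. Expanding $f$ as a product of three Laurent series is used in \cite[Section 5]{BKMZ} to obtain $q$-hypergeometric formulas. Turning an alternating sum of products into a determinant is familiar from the Jacobi--Trudi identity \cite[Section I.3]{Ma}. What appears to be new is the evaluation in Proposition~\ref{prop:det} and its use to prove the theorem.

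Section~\ref{sec:theta} gives the product form and the transformation laws of $\phi$. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. Section~\ref{sec:rest}, which is not needed for the theorem, shows that the same determinant yields all the other coefficients of $\phi$.

\section{Theta quotients}\label{sec:theta}

Write $(a_1,\dots,a_\ell;q)_\infty:=\prod_{j=1}^\ell\prod_{n\ge0}(1-a_jq^n)$ and $\zeta:=e^{2\pi iz}$. Dedekind's eta function and Jacobi's theta function are
\[
\eta(\tau)=q^{\frac1{24}}(q;q)_\infty,\qquad
\vartheta(z;\tau)=-iq^{\frac18}\zeta^{-\frac12}\left(\zeta,q\zeta^{-1},q;q\right)_\infty .
\]
We work with the function of one variable
\[
g(\zeta):=\frac{\left(q^2;q^2\right)_\infty^2}{\left(q\zeta,q\zeta^{-1};q^2\right)_\infty}=g\left(\zeta^{-1}\right).
\]
Cancelling common factors gives
\[
h(z;\tau):=\frac{\vartheta(z;2\tau)}{\vartheta(z;\tau)}
=\frac{q^{\frac18}}{\left(q\zeta,q\zeta^{-1},q;q^2\right)_\infty}
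=\frac{q^{\frac14}g(\zeta)}{\eta(\tau)\eta(2\tau)},
\qquad g(1)=q^{-\frac14}\frac{\eta(2\tau)^4}{\eta(\tau)^2},
\]
and therefore
\begin{equation}\label{eq:product}
\phi(\bs z;\tau)=\frac{q^{\frac12}}{g(1)}\,g(\zeta_1\zeta_2)\,g\left(\zeta_1^{-1}\right)g\left(\zeta_2^{-1}\right).
\end{equation}

We next check that $\phi$ is a Jacobi form. This part is routine, and the same as in \cite{BKMZ}.

\begin{definition}
A meromorphic function $\psi$ on $\C^2\times\HH$ is a \emph{Jacobi form} of weight $\kappa$ and \emph{matrix index} $M=M^T$ for $\Gamma\subset\SL_2(\Z)$ if it grows at most exponentially as $\operatorname{Im}(\tau)\to\infty$ with $\bs z$ fixed, and if, up to multipliers of finite order,
\begin{align*}
\psi(\bs z+\bs m\tau+\bs\ell;\tau)&=q^{-\frac12\bs m^TM\bs m}e^{-2\pi i\bs m^TM\bs z}\psi(\bs z;\tau),\\
\psi\left(\frac{\bs z}{c\tau+d};\frac{a\tau+b}{c\tau+d}\right)&=(c\tau+d)^\kappa e^{\frac{\pi ic}{c\tau+d}\bs z^TM\bs z}\psi(\bs z;\tau)
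\end{align*}
for all $(\bs m,\bs\ell)$ in a sublattice of finite index in $\Z^2\times\Z^2$ and all $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$.
\end{definition}

\begin{remark}
With this normalization, the transformation laws of $f$ displayed in \cite[Proposition 2.1]{BKMZ} correspond to the index $-\frac12\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ stated there. The general definition in \cite[Section 2]{BKMZ} has $2M$ in place of our $M$, and would assign the matrix $-\frac14\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ to the same laws.
\end{remark}

\begin{proposition}\label{prop:jacobi}
The function $\phi$ satisfies this definition with $\kappa=2$, $M=-\frac12\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, $\Gamma=\Gamma_0(2)$, and the sublattice $2\Z^2\times\Z^2$.
\end{proposition}

\begin{proof}
For $m,\ell\in\Z$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we have the classical laws
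\begin{gather*}
\eta(\gamma\tau)=\chi(\gamma)(c\tau+d)^{\frac12}\eta(\tau),\qquad
\vartheta(z+m\tau+\ell;\tau)=(-1)^{m+\ell}q^{-\frac{m^2}2}\zeta^{-m}\vartheta(z;\tau),\\
\vartheta\left(\frac z{c\tau+d};\gamma\tau\right)=\chi(\gamma)^3(c\tau+d)^{\frac12}e^{\frac{\pi icz^2}{c\tau+d}}\vartheta(z;\tau),
\end{gather*}
where $\chi(\gamma)^{24}=1$. Let $m$ and $c$ be even. Then $2\gamma\tau=\gamma'(2\tau)$ with $\gamma':=\left(\begin{smallmatrix}a&2b\\c/2&d\end{smallmatrix}\right)$, so
\begin{align*}
h(z+m\tau+\ell;\tau)&=(-1)^{\frac m2}q^{\frac{m^2}4}\zeta^{\frac m2}h(z;\tau),\\
h\left(\frac z{c\tau+d};\gamma\tau\right)&=\chi(\gamma')^3\chi(\gamma)^{-3}e^{-\frac{\pi icz^2}{2(c\tau+d)}}h(z;\tau).
\end{align*}
Multiply these for $z=z_1$, $z_2$, and $z_1+z_2$, and use $z_1^2+z_2^2+(z_1+z_2)^2=-2\bs z^TM\bs z$. Since $\eta(\tau)^5/\eta(2\tau)$ has weight two, we obtain the two laws for $\phi$, with multipliers $1$ and $\chi(\gamma')^8\chi(\gamma)^{-4}$. Finally, \eqref{eq:product} gives $\phi(\bs z;\tau)\sim q^{1/2}$ for fixed $\bs z$ as $\operatorname{Im}(\tau)\to\infty$.
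\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\tau\in\HH$. We take the Fourier coefficients of $\phi$ in the domain
\begin{equation}\label{eq:domain}
|q|<|\zeta_1|,\,|\zeta_2|,\,|\zeta_1\zeta_2|<|q|^{-1},
\end{equation}
where $\phi$ is holomorphic by \eqref{eq:product}. This domain contains the range $|q|<|\zeta_1|,|\zeta_2|,|\zeta_1\zeta_2|<1$ used in \cite[Theorem 3.1]{BKMZ}, which is the following explicit statement.

\begin{theorem}\label{thm:explicit}
For every $\bs r\in\Z^2$,
\[
\coeff_{\left[\zeta_1^{r_1},\,\zeta_2^{r_2}\right]}F(\zeta_1,\zeta_2;q)
=q^{2Q(\bs r)}\coeff_{\left[\zeta_1^{2r_1-r_2},\,\zeta_2^{r_1+r_2}\right]}\phi(\bs z;\tau).
\]
\end{theorem}

We show that the generating functions of the two sides agree after multiplication by the Weyl denominator.

\subsection{The numerator of $F$}

We use the standard coordinates for $A_2$. Put $\zeta_1=x_1/x_2$ and $\zeta_2=x_2/x_3$, and for $\bs r\in\R^2$ let
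\[
\iota(\bs r):=(r_1,\,r_2-r_1,\,-r_2),\qquad \bs\rho:=\iota(1,1)=(1,0,-1).
\]
Then $|\iota(\bs r)|^2=2Q(\bs r)$, and $\iota$ maps $\Z^2$ bijectively onto $\Lambda:=\{\bs k\in\Z^3:k_1+k_2+k_3=0\}$. For $\bs k=\iota(\bs r)\in\Lambda$ we have
\begin{equation}\label{eq:dictionary}
\zeta_1^{r_1}\zeta_2^{r_2}=\bs x^{\bs k}:=x_1^{k_1}x_2^{k_2}x_3^{k_3},
\qquad (2r_1-r_2,\,r_1+r_2)=(k_1-k_2,\,k_1-k_3).
\end{equation}
The six terms of $P_{\bs r}$ correspond to the six permutations of the entries of $\bs k$, that is, $P_{\bs r}=\sum_{\sigma\in S_3}\sgn(\sigma)\bs x^{\sigma\bs k}$. In particular, $P_{(1,1)}$ equals
\[
\Delta(\bs x):=\sum_{\sigma\in S_3}\sgn(\sigma)\bs x^{\sigma\bs\rho}=\det\left(x_j,\ 1,\ x_j^{-1}\right).
\]
Here and below, $\det(u_j,v_j,w_j)$ is the $3\times3$ determinant with $j$-th row $(u_j,v_j,w_j)$. Clearing the denominator in \eqref{eq:F} and replacing $\bs k$ by $\sigma^{-1}\bs k$, we get
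\begin{equation}\label{eq:numerator}
\Delta(\bs x)F(\zeta_1,\zeta_2;q)
=\sum_{\sigma\in S_3}\sgn(\sigma)\sum_{\bs k\in\Lambda}q^{\left|\bs k-\frac12\bs\rho\right|^2}\bs x^{\sigma\bs k}
=\sum_{\bs k\in\Lambda}D(\bs k)\bs x^{\bs k},
\end{equation}
where
\[
D(\bs k):=\sum_{\sigma\in S_3}\sgn(\sigma)q^{\left|\bs k-\frac12\sigma\bs\rho\right|^2}
=q^{|\bs k|^2+\frac12}\det\left(q^{-k_j},\ 1,\ q^{k_j}\right).
\]

\subsection{A determinant of Fourier coefficients}

By \eqref{eq:dictionary}, the right-hand side of Theorem~\ref{thm:explicit} is the value at $\bs k=\iota(\bs r)$ of
\begin{equation}\label{eq:C}
C(\bs k):=q^{|\bs k|^2}\coeff_{\left[\zeta_1^{k_1-k_2},\,\zeta_2^{k_1-k_3}\right]}\phi(\bs z;\tau).
\end{equation}

\begin{proposition}\label{prop:det}
For every $\bs k\in\Lambda$,
\[
\sum_{\sigma\in S_3}\sgn(\sigma)\,C(\bs k-\sigma\bs\rho)=D(\bs k).
\]
\end{proposition}

The proof needs one fact about $g$. Write $g(\zeta)=\sum_{m\in\Z}b_m\zeta^m$ for $|q|<|\zeta|<|q|^{-1}$, and put $t_m:=q^{m^2}b_m$.

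\begin{lemma}\label{lem:rec}
For every $m\in\Z$ we have $t_{m-1}+t_m=q^{m^2-m}$.
\end{lemma}

\begin{proof}
The product defining $g$ shows that $g(q^2\zeta)=-q\zeta g(\zeta)$, that the only pole of $g$ with $|q|^2\le|\zeta|\le1$ is $\zeta=q$, and that $(1-q/\zeta)g(\zeta)\to1$ as $\zeta\to q$. By the residue theorem,
\[
q^{-m}=\frac1{2\pi i}\left(\oint_{|\zeta|=1}-\oint_{|\zeta|=|q|^2}\right)\frac{g(\zeta)}{\zeta^{m+1}}\,d\zeta=b_m+q^{1-2m}b_{m-1},
\]
where we substituted $\zeta\mapsto q^2\zeta$ in the second integral. Now multiply by $q^{m^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
In the domain \eqref{eq:domain}, formula \eqref{eq:product} gives the absolutely convergent expansion
\[
\phi(\bs z;\tau)=\frac{q^{\frac12}}{g(1)}\sum_{\bs m\in\Z^3}b_{m_1}b_{m_2}b_{m_3}\,\zeta_1^{m_1-m_2}\zeta_2^{m_1-m_3}.
\]
The terms contributing to $C(\bs k)$ are those with $m_j=n+k_j$ for some $n\in\Z$. For them $|\bs m|^2=3n^2+|\bs k|^2$, so
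\begin{equation}\label{eq:Ct}
C(\bs k)=\frac{q^{\frac12}}{g(1)}\sum_{n}q^{-3n^2}\,t_{n+k_1}t_{n+k_2}t_{n+k_3}.
\end{equation}
Apply this to each $\bs k-\sigma\bs\rho$. Still writing $m_j=n+k_j$, we obtain
\begin{equation}\label{eq:alt}
\sum_{\sigma\in S_3}\sgn(\sigma)\,C(\bs k-\sigma\bs\rho)
=\frac{q^{\frac12}}{g(1)}\sum_{n}q^{-3n^2}\det\left(t_{m_j-1},\ t_{m_j},\ t_{m_j+1}\right).
\end{equation}
Now add the middle column to each of the other two. By Lemma~\ref{lem:rec},
\begin{align*}
q^{-3n^2}\det\left(t_{m_j-1},\ t_{m_j},\ t_{m_j+1}\right)
&=q^{-3n^2}\det\left(q^{m_j^2-m_j},\ q^{m_j^2}b_{m_j},\ q^{m_j^2+m_j}\right)\\
&=q^{|\bs k|^2}\det\left(q^{-k_j},\ b_{n+k_j},\ q^{k_j}\right).
\end{align*}
In the second step we took $q^{m_j^2}$ out of the $j$-th row, $q^{-n}$ out of the first column, and $q^{n}$ out of the third. Only the middle column still depends on $n$, and each of its entries sums over $n$ to $\sum_{m}b_m=g(1)$. By linearity in that column, \eqref{eq:alt} equals
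\[
q^{|\bs k|^2+\frac12}\det\left(q^{-k_j},\ 1,\ q^{k_j}\right)=D(\bs k).\qedhere
\]
\end{proof}

\subsection{Comparing the two sides}

\begin{proof}[Proof of Theorems \ref{thm:explicit} and \ref{thm:main}]
The torus $|\zeta_1|=|\zeta_2|=1$ lies in \eqref{eq:domain}, so the Fourier coefficients of $\phi$ are bounded and $C(\bs k)=O(|q|^{|\bs k|^2})$. Hence $\Phi:=\sum_{\bs k\in\Lambda}C(\bs k)\bs x^{\bs k}$ is a holomorphic function of $(\zeta_1,\zeta_2)\in(\C^\times)^2$. Proposition~\ref{prop:det} and \eqref{eq:numerator} say that $\Delta\Phi=\Delta F$. Since $\Delta$ is nonzero on a dense set, $\Phi=F$. Comparing coefficients gives Theorem~\ref{thm:explicit}, and together with Proposition~\ref{prop:jacobi} this proves Theorem~\ref{thm:main}.
\end{proof}

\section{The remaining Fourier coefficients}\label{sec:rest}

Theorem~\ref{thm:explicit} involves the coefficients of $\phi$ on a sublattice of index three. The original proof passes through a formula for all of them \cite[Proposition 3.3]{BKMZ}. That formula also follows from the determinant.

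\begin{proposition}
Let $\bs s\in\Z^2$ and $\bs\lambda:=\frac13(s_1+s_2,\,2s_2-s_1)$. Writing $\bs u:=\bs n+\bs\lambda$, we have
\begin{multline*}
q^{\frac23Q(\bs s)}\coeff_{\left[\zeta_1^{s_1},\,\zeta_2^{s_2}\right]}\phi(\bs z;\tau)\\
=\sum_{n_1,n_2\ge1}\min(n_1,n_2)\,q^{2Q\left(\bs u-\left(\frac12,\frac12\right)\right)}
\left(1-q^{2u_1-u_2}\right)\left(1-q^{2u_2-u_1}\right)\left(1-q^{u_1+u_2}\right).
\end{multline*}
\end{proposition}

\begin{proof}
The entries of any $\bs k\in\iota(\bs\lambda)+\Lambda$ have sum zero and integer differences. So \eqref{eq:C} still defines $C(\bs k)$, and the left-hand side above is $C(\iota(\bs\lambda))$. The proof of Proposition~\ref{prop:det} applies to such $\bs k$, with the sole change that $n$ runs over $-k_1+\Z$ in \eqref{eq:Ct} and \eqref{eq:alt}. Thus, on $(\C^\times)^2$,
\[
P_{(1,1)}\sum_{\bs n\in\Z^2}C(\iota(\bs u))\,\zeta_1^{n_1}\zeta_2^{n_2}
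=\sum_{\bs n\in\Z^2}D(\iota(\bs u))\,\zeta_1^{n_1}\zeta_2^{n_2}.
\]
For $|\zeta_1|,|\zeta_2|>1$, multiplying three geometric series gives
\[
\frac1{P_{(1,1)}}=\sum_{n_1,n_2\ge1}\min(n_1,n_2)\,\zeta_1^{-n_1}\zeta_2^{-n_2}.
\]
We multiply the last two equations and take constant terms, which yields
\[
C(\iota(\bs\lambda))=\sum_{n_1,n_2\ge1}\min(n_1,n_2)\,D(\iota(\bs u)).
\]
Finally, $D(\iota(\bs u))$ is $q^{2Q(\bs u)+\frac12}$ times the value of $P_{(1,1)}$ at $(\zeta_1,\zeta_2)=(q^{u_2-2u_1},q^{u_1-2u_2})$. The product form of $P_{(1,1)}$ now gives the stated summand.
\end{proof}

\end{document}
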